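\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=2.9cm,right=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}_L}

\title{A Short Proof of the Stability of the $\pi$-Flux Phase\\
in $\mathbb{Z}_2$ Lattice Gauge Theory with Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goller and Porta proved that the two-dimensional $\mathbb{Z}_2$ gauge theory
coupled to half-filled fermions, without electric field, is in the $\pi$-flux
phase at low temperature if the hopping is large. We give a short,
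self-contained proof of their theorem. The fermionic partition function is a
product of determinants, one for each Matsubara frequency. By H\"older's
inequality for transfer matrices, flux $\pi$ maximizes every factor. The energy
cost of the zero-flux plaquettes can therefore be read off from the high
frequencies alone, where the hopping expansion converges. We need no chessboard
estimate, no Trotter expansion and no numerical integration. We also show that
the four $\pi$-flux ground state energies differ by $O(1/L)$.
\end{abstract}

\tableofcontents

\section{Introduction}

At half-filling, electrons hopping on the square lattice have their lowest
energy when every plaquette carries magnetic flux $\pi$. This is the flux-phase
theorem, proved by Lieb \cite{Lieb} using reflection positivity and extended by
Macris and Nachtergaele \cite{NM}. There, the magnetic field is a parameter. In
a gauge theory it is a degree of freedom with its own energy, which may favor a
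different flux. The simplest example is Wegner's Ising gauge theory \cite{Weg}
coupled to fermions on a torus $\Gamma_L$ of side $L$:
\begin{equation}\label{eq:H}
H=-\sum_{\Lambda}B_\Lambda
-t\sum_{x\in\Gamma_L}\sum_{\mu=1,2}
\big(a^+_x Z_{x,\mu}a^-_{x+e_\mu}+\text{h.c.}\big)\;.
\end{equation}
Here $Z_{x,\mu}$ is the third Pauli matrix on the bond $(x,x+e_\mu)$, and
$B_\Lambda$ is the product of these matrices around the plaquette $\Lambda$. The
first term favors flux $0$, the second flux $\pi$.

Numerical studies of models of this type \cite{AG,GRV} found a Dirac semimetal
with $\pi$-flux background. Goller and Porta \cite{GP} proved that this phase is
stable for large $t$, with a threshold independent of $L$. The difficulty is to
show that the fermionic free energy grows \emph{linearly} in the number of
zero-flux plaquettes. To do so, they adapt Lieb's Fock space argument to the
Gauss law, and derive a chessboard estimate \cite{FL,FILS}. This leads to a
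periodic flux pattern, whose $8\times8$ Bloch Hamiltonian they diagonalize. The
cost per plaquette is then a difference of integrals, found numerically to be
positive. Bachmann, Goller and Porta \cite{BGP1,BGP2} extended the method to
gapped interacting models. The reflection bound is simplified in \cite{BGP2},
but the cost of a defect still comes from a chessboard estimate and a periodic
cell computation.

In this work we prove the main theorem of \cite{GP} by a shorter route. Let
$h(\sigma)$ be the hopping matrix in the gauge field $\sigma$, and let
$n(\sigma)$ be the number of zero-flux plaquettes. Up to a constant, the
fermionic partition function is the product of the determinants
$\det(m^2+h(\sigma)^2)$ over the Matsubara frequencies $m$. We use two facts.
\begin{enumerate}
\item For \emph{every} $m>0$, flux $\pi$ maximizes the determinant. This takes
one application of H\"older's inequality to $2L\times2L$ transfer matrices.
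\item For \emph{large} $m$, the logarithm of the determinant falls short of its
maximum by at least $4n(\sigma)/m^4$. This is the fourth order of a convergent
expansion in $1/m$.
\end{enumerate}
The first fact lets us discard the low frequencies, which carry all the
long-range effects of the Dirac cones. The second gives the linear cost. The
transfer matrices also give the splitting of the four $\pi$-flux ground states
in a few lines, in place of the Taylor analysis of \cite[Appendix A]{GP}.

The separate tools are classical. Lieb and Loss \cite{LL} already reduced the
flux-phase problem to these determinants, for special graphs; at zero
temperature the reduction is Coulson's formula \cite{Cou}. The transfer matrix
formula for a block tridiagonal determinant is in \cite{Mol}. The first fact is
a determinantal form of Lieb's theorem, of the same kind as the diamagnetic
inequality for Euclidean lattice fermions of Brydges, Fr\"ohlich and Seiler
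\cite{BFS}; see also \cite{WC}. H\"older's inequality for transfer matrices is
a well-known counterpart of reflection positivity. Singular values of transfer
matrices were recently used by Zin and Veitia \cite{ZV} to bound the
determinant of lattice QED. What we add is the combination of the two facts,
which makes the chessboard estimate unnecessary. Our argument uses that the
fermions are quadratic, as they are in \cite{GP}, and does not cover the
interacting models of \cite{Lieb,BGP1,BGP2}.

Section \ref{sec:model} defines the model and states the result, Theorem
\ref{thm:main}. Section \ref{sec:det} contains the estimates on the
determinants, and Section \ref{sec:proof} deduces the theorem from them. The
constant obtained in this way is explicit but small. Appendix \ref{app}, which
is not needed for the theorem, shows that the same transfer matrices also yield
the cost per plaquette of \cite{GP}.

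\section{The model}\label{sec:model}

\subsection{Gauge field and fermionic matter}

Let $\Gamma_L=\mathbb{Z}^2/L\mathbb{Z}^2$, with $L=4\ell$ and $\ell\geq1$ an
integer. Each bond $(x,\mu)=(x,x+e_\mu)$ carries a copy of $\mathbb{C}^2$, with
Pauli matrices $X_{x,\mu}$ and $Z_{x,\mu}$. The fermions $a^\pm_x$ act on the
Fock space $\cF$ over $\ell^2(\Gamma_L)$, with number operator $N$. The
Hamiltonian is \eqref{eq:H}, with $t>0$. It commutes with the operators
\[
Q_x=(-1)^{a^+_xa^-_x}\,X_{x,1}X_{x,2}X_{x-e_1,1}X_{x-e_2,2}\;.
\]
The physical space $\mathcal{H}^{\rm phys}_L$ is defined by the Gauss law:
$Q_x=1$ for all $x$.

A configuration $\sigma=(\sigma_{x,\mu})$ is a joint eigenvalue of the
$Z_{x,\mu}$. A plaquette has flux $0$ if $B_\Lambda=1$, and flux $\pi$ if
$B_\Lambda=-1$; in the latter case it is said to contain a monopole. The number
$n(\sigma)$ of zero-flux plaquettes is even, because $\prod_\Lambda B_\Lambda=1$
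and $L^2$ is even. The \emph{holonomy} of a closed walk is the product of the
spins along it. We write $a,b\in\{\pm1\}$ for the holonomies of the circles
$x_2=0$ and $x_1=0$.

A function $g:\Gamma_L\to\{\pm1\}$ acts by the gauge transformation
$\sigma_{x,\mu}\mapsto g_x\sigma_{x,\mu}g_{x+e_\mu}$. Only the two constant
functions fix $\sigma$, so each gauge class $[\sigma]$ has $2^{L^2-1}$ elements.
A class is determined by its plaquette fluxes and by $(a,b)$ \cite{LL,GP}.
Indeed, if $\sigma$ and $\sigma'$ share these data, then $\sigma\sigma'$ has
holonomy $1$ on all closed walks, and we can take for $g_x$ its product along
any path from $0$ to $x$.

We denote by $(\pi,a,b)$ a representative of each of the four classes with
$n=0$, and we set
\[
\sigma_*:=(\pi,-1,-1)\;.
\]
Since $L$ is even, all rows of $(\pi,a,b)$ have holonomy $a$, and all columns
have holonomy $b$.

\subsection{The Hamiltonian and the Gibbs state}

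An operator is called \emph{magnetic} if it has the form
$\cO=\sum_\sigma\cO(\sigma)\otimes|\sigma\rangle\langle\sigma|$, and
\emph{gauge invariant} if it commutes with all $Q_x$. The Hamiltonian is both,
with
\begin{equation}\label{eq:Hsigma}
H(\sigma)=L^2-2n(\sigma)+H_f(\sigma)\;,\qquad
H_f(\sigma)=-t\sum_{x,y}h(\sigma)_{xy}\,a^+_xa^-_y\;.
\end{equation}
Here $h(\sigma)_{xy}$ is the spin on the bond joining $x$ and $y$, and it is
zero if there is no such bond. Let $P=\frac12(1+(-1)^N)$. We recall the
standard way to resolve the Gauss law; see \cite[Proposition 2.7]{GP}.

\begin{lemma}[Sum over gauge classes]\label{lem:gauss}
If $\cO$ is magnetic and gauge invariant, then
\[
\Tr_{\mathcal{H}^{\rm phys}_L}\cO=\sum_{[\sigma]}\Tr_{\cF}P\,\cO(\sigma)\;.
\]
\end{lemma}

\begin{proof}
The projection on $\mathcal{H}_L^{\rm phys}$ is
$2^{-L^2}\sum_{V\subseteq\Gamma_L}\prod_{x\in V}Q_x$. The term labelled by $V$
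flips the spins on the bonds leaving $V$. Hence only $V=\emptyset$ and
$V=\Gamma_L$ contribute to the trace, which equals
$2^{1-L^2}\sum_\sigma\Tr_{\cF}P\,\cO(\sigma)$. By gauge invariance, the gauge
transformation at $x$ conjugates $\cO(\sigma)$ by $(-1)^{a^+_xa^-_x}$. So the
summand is constant on each class.
\end{proof}

At half-filling, that is at zero chemical potential, the partition function and
the Gibbs state on $\mathcal{H}_L^{\rm phys}$ are therefore
\begin{equation}\label{eq:gibbs}
Z_{\beta,L}=\sum_{[\sigma]}Z_{\beta,L}(\sigma)\;,\qquad
\langle\cO\rangle_{\beta,L}=\frac{1}{Z_{\beta,L}}
\sum_{[\sigma]}\Tr_{\cF}P\,\cO(\sigma)e^{-\beta H(\sigma)}\;,
\end{equation}
where $Z_{\beta,L}(\sigma):=\Tr_{\cF}Pe^{-\beta H(\sigma)}$. We define
$Z^\pi_{\beta,L}$ and $\langle\cO\rangle^\pi_{\beta,L}$ by the same formulas,
with all sums restricted to the four classes $(\pi,a,b)$. The free energies and
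the ground state energies are
\begin{gather*}
f_{\beta,L}=-\frac{\log Z_{\beta,L}}{\beta L^2}\;,\qquad
f_{\beta,L}(\pi)=-\frac{\log Z^\pi_{\beta,L}}{\beta L^2}\;,\\
E_{0;L}(\pi,a,b)=-\lim_{\beta\to\infty}\frac1\beta\log Z_{\beta,L}(\pi,a,b)\;.
\end{gather*}

\subsection{Results}

\begin{theorem}[Stability of the $\pi$-flux phase]\label{thm:main}
There is a universal constant $\kappa>0$ such that the following holds for
$t>t_0:=1/\kappa$. There are numbers $\Delta_\beta$, independent of $L$, with
$\Delta_\beta=\kappa t$ for all large $\beta$, such that for all $\beta>0$ and
all $L=4\ell$, setting $z=e^{-\beta(\Delta_\beta-1)}$,
\begin{equation}\label{eq:free}
0\leq\beta L^2\big(f_{\beta,L}(\pi)-f_{\beta,L}\big)
\leq\log\big((1+z)^{L^2}+(1-z)^{L^2}\big)+\log2\;.
\end{equation}
For every magnetic gauge invariant observable $\cO$,
\begin{equation}\label{eq:obs}
\big|\langle\cO\rangle_{\beta,L}-\langle\cO\rangle^\pi_{\beta,L}\big|
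\leq8\max_\sigma\|\cO(\sigma)\|\,\big((1+z)^{L^2}-1\big)\;.
\end{equation}
Finally, for all $a,b\in\{\pm1\}$,
\begin{equation}\label{eq:deg}
0\leq E_{0;L}(\pi,a,b)-E_{0;L}(\pi,-1,-1)\leq\frac{128\pi}{3}\,\frac tL\;.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] This contains all the assertions of \cite[Theorem 2.12]{GP}, with
$\Delta_{\beta,L}=\Delta_\beta$. The bound \eqref{eq:deg} improves the bound
$C_\alpha L^{-1+3\alpha}$, $0<\alpha<1/3$, given there.
\item[(ii)] As in \cite{GP}, the theorem asserts the existence of a universal
$\kappa>0$. Our proof gives $\kappa=(3\pi\cdot160^3)^{-1}$. By Appendix
\ref{app}, any $\kappa$ below the chessboard constant of \cite{GP} is also
admissible, with a larger $\kappa t_0$ and a dependence of $\Delta_\beta$ on $L$
that disappears for large $\beta$ and $L$.
\end{itemize}
\end{remark}

\section{Transfer matrices and the hopping expansion}\label{sec:det}

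We begin by expressing everything through the determinants
\[
D_m(\sigma):=|\det(h(\sigma)-im)|=\det\big(m^2+h(\sigma)^2\big)^{1/2}\;,
\qquad m>0\;.
\]
They depend only on $[\sigma]$, because a gauge transformation conjugates
$h(\sigma)$ by a diagonal matrix of signs.

The lattice is bipartite, so the eigenvalues $\lambda$ of $h(\sigma)$ form
$L^2/2$ pairs $\pm\lambda$. Therefore
\begin{align*}
Z^+(\sigma):=\Tr_{\cF}e^{-\beta H_f(\sigma)}
&=\prod_{\rm pairs}(2+2\cosh\beta t\lambda)
=\prod_\lambda2\cosh\frac{\beta t\lambda}{2}\;,\\
\Tr_{\cF}(-1)^Ne^{-\beta H_f(\sigma)}
&=\prod_{\rm pairs}(2-2\cosh\beta t\lambda)\;.
\end{align*}
The number of pairs is even, so the second trace lies in $[0,Z^+(\sigma)]$. The
projection $P$ thus changes the trace by at most a factor $2$:
\begin{equation}\label{eq:parity}
\tfrac12Z^+(\sigma)\leq e^{\beta(L^2-2n(\sigma))}Z_{\beta,L}(\sigma)
\leq Z^+(\sigma)\;.
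\end{equation}
Let $\mathbb{M}=\{(2j+1)\pi/(\beta t):j=0,1,2,\dots\}$. Euler's product
$\cosh(\beta t\lambda/2)=\prod_{m\in\mathbb{M}}(1+\lambda^2/m^2)$ gives
\begin{equation}\label{eq:matsu}
\log\frac{Z^+(\sigma_*)}{Z^+(\sigma)}
=\sum_{m\in\mathbb{M}}2\log\frac{D_m(\sigma_*)}{D_m(\sigma)}\;.
\end{equation}
By \eqref{eq:parity}, $E_{0;L}(\pi,a,b)=L^2-\frac t2\Tr|h(\pi,a,b)|$. Since
$\pi|\lambda|=\int_0^\infty\log(1+\lambda^2/m^2)\,dm$, we also have
\begin{equation}\label{eq:coulson}
E_{0;L}(\pi,a,b)-E_{0;L}(\pi,a',b')
=\frac t\pi\int_0^\infty\log\frac{D_m(\pi,a',b')}{D_m(\pi,a,b)}\,dm\;.
\end{equation}

\subsection{H\"older's inequality and the $\pi$-flux phase}

Split $\ell^2(\Gamma_L)$ into the columns $x_1=j$, with $j=1,\dots,L$ taken
modulo $L$. Let $A_j$ be the $L\times L$ hopping matrix within column $j$. Let
$U_j$ be the diagonal matrix of the spins joining column $j$ to column $j+1$.
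Then
\[
h(\sigma)=S+S^*+\mathbf{A}\;,\qquad (S\psi)_j=U_j\psi_{j+1}\;,\qquad
(\mathbf{A}\psi)_j=A_j\psi_j\;,
\]
and $S$ is unitary. Fix $m>0$ and define the transfer matrices
\[
T_j=\widehat U_j\,R(A_j)\;,\qquad
\widehat U_j=\begin{pmatrix}U_j&0\\0&U_j\end{pmatrix}\;,\qquad
R(A)=\begin{pmatrix}im-A&-1\\1&0\end{pmatrix}\;.
\]
For self-adjoint $A$ we have
\begin{equation}\label{eq:adj}
R(A)^*=-R(-A)\;.
\end{equation}
This identity is what singles out flux $\pi$: the adjoint reverses the spins of
a column. We write $|T|=(T^*T)^{1/2}$, so that $|T_j|=|R(A_j)|$.

\begin{lemma}[Transfer matrix formula]\label{lem:transfer}
For every configuration, $D_m(\sigma)=|\det(1-T_L\cdots T_1)|$.
\end{lemma}

\begin{proof}
We compute in two ways the determinant of the map
$(\mathcal{M}v)_j=v_{j+1}-T_jv_j$ on $(\mathbb{C}^{2L})^L$. The change of
variables $w_1=v_1$, $w_{j+1}=v_{j+1}-T_jv_j$ for $j<L$ has determinant one. In
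these variables $(\mathcal{M}v)_j=w_{j+1}$ for $j<L$, while $(\mathcal{M}v)_L$
is $(1-T_L\cdots T_1)w_1$ plus terms in $w_2,\dots,w_L$. Hence
$|\det\mathcal{M}|=|\det(1-T_L\cdots T_1)|$.

On the other hand, multiply the $j$-th block row of $\mathcal{M}$ by
$\widehat U_j$, and group the upper and the lower halves of the $v_j$. Taking a
Schur complement,
\[
|\det\mathcal{M}|
=\left|\det\begin{pmatrix}S+\mathbf{A}-im&1\\-1&S\end{pmatrix}\right|
=|\det(S+\mathbf{A}-im+S^{-1})|=D_m(\sigma)\;.\qedhere
\]
\end{proof}

We shall use H\"older's inequality for Schatten norms,
$|\Tr Y_p\cdots Y_1|\leq\prod_j(\Tr|Y_j|^p)^{1/p}$ \cite[Chapter 2]{Sim}, in
the following form.

\begin{lemma}[H\"older's inequality for determinants]\label{lem:holder}
For square matrices $M_1,\dots,M_p$ of the same size,
\[
|\det(1-M_p\cdots M_1)|\leq\prod_{j=1}^p\det\big(1+|M_j|^p\big)^{1/p}\;.
\]
\end{lemma}

\begin{proof}
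Let $\wedge M$ be the operator induced by $M$ on the full exterior algebra. The
map $M\mapsto\wedge M$ respects products and adjoints, and
$\Tr\wedge M=\det(1+M)$. In particular $\Tr|{\wedge M}|^p=\det(1+|M|^p)$. Apply
the Schatten inequality to $Y_1=\wedge(-M_1)$ and $Y_j=\wedge M_j$ for $j>1$.
\end{proof}

\begin{proposition}[Optimality at each frequency]\label{prp:opt}
For all $m>0$ and all $\sigma$, we have $D_m(\sigma)\leq D_m(\sigma_*)$.
\end{proposition}

\begin{proof}
Let $A$ be the hopping matrix of any column with holonomy $b$. The class
$(\pi,a,b)$ is represented by $A_j=(-1)^{j-1}A$, with $U_j=1$ for $j<L$ and
$U_L=a$. For this configuration, \eqref{eq:adj} and the evenness of $L/2$ give
\[
T_L\cdots T_1=a\big(R(-A)R(A)\big)^{L/2}=a\,|R(A)|^L\;.
\]
Hence, by Lemma \ref{lem:transfer},
\begin{equation}\label{eq:pi}
D_m(\pi,a,b)=\big|\det\big(1-a\,|R(A)|^L\big)\big|\;.
\end{equation}
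In particular $D_m(\pi,1,b)\leq D_m(\pi,-1,b)$. Exchanging the two axes, we get
$D_m(\pi,-1,1)=D_m(\pi,1,-1)\leq D_m(\sigma_*)$.

Now let $\sigma$ be arbitrary, and let $b_j$ be the holonomy of its $j$-th
column. By Lemmas \ref{lem:transfer} and \ref{lem:holder}, and by \eqref{eq:pi},
\[
D_m(\sigma)\leq\prod_{j=1}^L\det\big(1+|R(A_j)|^L\big)^{1/L}
=\prod_{j=1}^LD_m(\pi,-1,b_j)^{1/L}\leq D_m(\sigma_*)\;.\qedhere
\]
\end{proof}

\subsection{Analysis of the $\pi$-flux phases}

Formula \eqref{eq:pi} also controls the dependence on the holonomies.

\begin{proposition}[Splitting of the ground states]\label{prp:deg}
The bounds \eqref{eq:deg} hold for all $t>0$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:coulson} and Proposition \ref{prp:opt}.
By the symmetry between the axes, the upper bound follows if we show that
\begin{equation}\label{eq:step}
E_{0;L}(\pi,1,b)-E_{0;L}(\pi,-1,b)\leq\frac{64\pi}{3}\,\frac tL\;,
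\qquad b=\pm1\;.
\end{equation}
A column with holonomy $b$ has eigenvalues $2\cos k$, where $k\in[0,2\pi)$ and
$e^{ikL}=b$. Diagonalizing $A$ splits $R(A)$ into $2\times2$ blocks of
determinant $1$ and squared Hilbert--Schmidt norm $2+m^2+4\cos^2k$. The
singular values of such a block are $s_k^{\pm1}$, where $s_k>1$ and
$s_k-s_k^{-1}=r_k:=(m^2+4\cos^2k)^{1/2}$. Thus $s_k\geq1+r_k/2$, and
\begin{equation}\label{eq:sk}
s_k^2\geq(1+m/2)(1+|\cos k|)\;.
\end{equation}
By \eqref{eq:pi} and \eqref{eq:sk},
\begin{align*}
\log\frac{D_m(\pi,-1,b)}{D_m(\pi,1,b)}
&=2\sum_k\log\frac{1+s_k^{-L}}{1-s_k^{-L}}
=4\sum_k\sum_{w=1,3,\dots}\frac{s_k^{-wL}}{w}\\
&\leq4\sum_k(1+|\cos k|)^{-L/2}\sum_{w=1,3,\dots}\frac{(1+m/2)^{-wL/2}}{w}\;.
\end{align*}
Let $d$ be the distance from $k$ to $\{\pi/2,3\pi/2\}$. Then
$1+|\cos k|\geq1+2d/\pi\geq2^{2d/\pi}$. For each integer $j\geq0$, at most four
momenta satisfy $j\leq Ld/(2\pi)<j+1$. So the sum over $k$ is at most
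$4\sum_{j\geq0}4^{-j}=16/3$. Moreover,
\[
\int_0^\infty(1+m/2)^{-wL/2}\,dm=\frac{4}{wL-2}\leq\frac{8}{wL}\;,\qquad
\sum_{w=1,3,\dots}\frac1{w^2}=\frac{\pi^2}{8}\;.
\]
Inserting these bounds in \eqref{eq:coulson} gives \eqref{eq:step}.
\end{proof}

\subsection{The cost of removing monopoles}

We now make Proposition \ref{prp:opt} strict at high frequency, by expanding
the determinant in closed walks.

\begin{lemma}[High frequencies]\label{lem:high}
For all $m\geq160$ and all $\sigma$,
\[
2\log\frac{D_m(\sigma_*)}{D_m(\sigma)}\geq\frac{4n(\sigma)}{m^4}\;.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prp:opt} we may assume that $n=n(\sigma)\geq1$. Set
$d_k=\Tr h(\sigma)^k-\Tr h(\sigma_*)^k$. Since $\|h\|\leq4<m$,
\begin{equation}\label{eq:series}
2\log\frac{D_m(\sigma_*)}{D_m(\sigma)}
=\sum_{j\geq1}\frac{(-1)^j\,d_{2j}}{j\,m^{2j}}\;.
\end{equation}
The trace $\Tr h^k$ is the sum of the holonomies of all closed walks of length
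$k$. In particular $d_2=0$.

A closed walk of length $4$ either uses each bond an even number of times, and
has holonomy $1$, or runs around a $4$-cycle. The $4$-cycles are the plaquettes
and, if $L=4$, the rows and columns. All of them have holonomy $-1$ in
$\sigma_*$, and each is traced by $8$ walks. Hence
\begin{equation}\label{eq:d4}
d_4\geq16\,n\;.
\end{equation}

Next we claim that, for even $k$,
\begin{equation}\label{eq:dk}
|d_k|\leq2\cdot4^k\,k^2\,n\;.
\end{equation}
The walks starting at a given site $x$ contribute at most $2\cdot4^k$ to
$|d_k|$. So it suffices to show that at most $k^2n$ sites contribute. If
$k\geq L$, this holds because there are only $L^2$ sites. If $k<L$, a closed
walk from $x$ is contractible and stays in the square of side $k$ centered at
$x$. Its holonomy is the product of $B_\Lambda$ over the plaquettes around which
it winds an odd number of times. This is the same for $\sigma$ and $\sigma_*$,
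unless the square contains a zero-flux plaquette. Each plaquette lies in $k^2$
such squares, and \eqref{eq:dk} follows.

Let $u=16/m^2\leq1/1600$. By \eqref{eq:dk}, the terms with $j\geq3$ in
\eqref{eq:series} add up, in absolute value, to at most
\[
8n\sum_{j\geq3}ju^j\leq\frac{24nu^3}{(1-u)^2}\leq25nu^3
=\frac{102400\,n}{m^6}\leq\frac{4n}{m^4}\;.
\]
By \eqref{eq:d4}, the term $j=2$ is at least $8n/m^4$.
\end{proof}

\begin{proposition}[Linear cost]\label{prp:cost}
For all $\beta,t>0$ and all $\sigma$,
\[
Z^+(\sigma)\leq e^{-\beta\delta_\beta n(\sigma)}Z^+(\sigma_*)\;,\qquad
\delta_\beta:=\frac{2t}{3\pi}\Big(160+\frac{2\pi}{\beta t}\Big)^{-3}\;.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prp:opt}, all terms in \eqref{eq:matsu} are nonnegative. We
drop those with $m<160$, and apply Lemma \ref{lem:high} to the others. The
frequencies are spaced by $2\pi/(\beta t)$, so
\[
\log\frac{Z^+(\sigma_*)}{Z^+(\sigma)}
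\geq\sum_{m\in\mathbb{M},\ m\geq160}\frac{4n(\sigma)}{m^4}
\geq\frac{\beta t}{2\pi}\int_{160+2\pi/(\beta t)}^\infty
\frac{4n(\sigma)}{m^4}\,dm=\beta\delta_\beta\,n(\sigma)\;.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The bounds \eqref{eq:deg} are Proposition \ref{prp:deg}. For the other claims,
set
\[
\kappa=\frac{1}{3\pi\cdot160^3}\;,\qquad
\Delta_\beta=\min\{\kappa t,\ \delta_\beta-1-\beta^{-1}\}\;.
\]
As $\beta\to\infty$ we have $\delta_\beta\to2\kappa t$. Since $\kappa t>1$, it
follows that $\Delta_\beta=\kappa t$ for large $\beta$. Moreover,
$z\geq e\cdot e^{-\beta(\delta_\beta-2)}$ for all $\beta$. If
$n=n(\sigma)\geq1$, then \eqref{eq:parity} and Proposition \ref{prp:cost} give
\[
Z_{\beta,L}(\sigma)\leq2e^{-\beta(\delta_\beta-2)n}Z_{\beta,L}(\sigma_*)
\leq z^nZ^\pi_{\beta,L}\;.
\]
At most $4\binom{L^2}{n}$ gauge classes have $n$ zero-flux plaquettes, and $n$
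is even. Therefore
\begin{equation}\label{eq:eps}
0\leq\varepsilon:=\frac{Z_{\beta,L}}{Z^\pi_{\beta,L}}-1
\leq4\sum_{n\geq2\text{ even}}\binom{L^2}{n}z^n
=2\big((1+z)^{L^2}+(1-z)^{L^2}\big)-4\;.
\end{equation}
Since $\beta L^2(f_{\beta,L}(\pi)-f_{\beta,L})=\log(1+\varepsilon)$, this proves
\eqref{eq:free}.

Finally, let $\langle\cO\rangle'$ be the average \eqref{eq:gibbs} with all sums
restricted to the classes with $n\geq2$. Then
\[
\langle\cO\rangle_{\beta,L}-\langle\cO\rangle^\pi_{\beta,L}
=\frac{\varepsilon}{1+\varepsilon}
\big(\langle\cO\rangle'-\langle\cO\rangle^\pi_{\beta,L}\big)\;.
\]
The operators $Pe^{-\beta H(\sigma)}$ are positive, so both averages on the
right are bounded by $\max_\sigma\|\cO(\sigma)\|$. The sum in \eqref{eq:eps} is
at most $(1+z)^{L^2}-1$, so $\varepsilon\leq4((1+z)^{L^2}-1)$. This proves
\eqref{eq:obs}.\qed

\appendix

\section{Recovering the chessboard constant}\label{app}

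Discarding the low frequencies makes $\delta_\beta$ small. Here we show that
Lemma \ref{lem:holder}, applied to pairs of columns, gives the cost per
plaquette of \cite[Section 3.3]{GP}. Let $\sigma_\square$ be a configuration
with zero flux exactly on a translate of the sublattice $2\mathbb{Z}^2$ of
plaquettes, and with holonomy $-1$ on all rows and columns. It is unique up to
translations and gauge transformations. We claim that
\begin{equation}\label{eq:chess}
D_m(\sigma)\leq D_m(\sigma_*)
\bigg(\frac{D_m(\sigma_\square)}{D_m(\sigma_*)}\bigg)^{n(\sigma)/L^2}\;.
\end{equation}

By \eqref{eq:adj},
\[
|T_{j+1}T_j|^2=R(-A_j)\cdot\widehat U_jR(-A_{j+1})\cdot R(A_{j+1})
\cdot\widehat U_jR(A_j)\;.
\]
This is the transfer matrix across four columns, with data $(A_j,U_j)$,
$(A_{j+1},1)$, $(-A_{j+1},U_j)$, $(-A_j,1)$. Repeat these columns $L/4$ times,
replace the very last $1$ by $-1$, and call the result $\sigma^j$. By Lemma
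\ref{lem:transfer}, $D_m(\sigma^j)=\det(1+|T_{j+1}T_j|^{L/2})$. Lemma
\ref{lem:holder} with $p=L/2$ then gives
\begin{equation}\label{eq:pairs}
D_m(\sigma)\leq\prod_{j\text{ odd}}D_m(\sigma^j)^{2/L}\;,
\end{equation}
and the same holds with $j$ even, after a translation. The vertical strips of
plaquettes of $\sigma^j$ are alternately copies of the $j$-th strip of $\sigma$
and strips of flux $\pi$. Its rows have holonomy $-1$, and each of its columns
has the holonomy of a column of $\sigma$.

Now apply \eqref{eq:pairs} to each $\sigma^j$, with the axes exchanged. The
resulting configurations $\sigma^{j,i}$ have holonomy $-1$ on all rows and
columns. They carry the flux of the plaquette $(j,i)$ of $\sigma$ on a
translate of $2\mathbb{Z}^2$, and flux $\pi$ elsewhere. So $D_m(\sigma^{j,i})$
equals $D_m(\sigma_\square)$ if that plaquette has zero flux, and
$D_m(\sigma_*)$ otherwise. The geometric mean over the four parities of $(j,i)$
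gives $D_m(\sigma)\leq\prod_{j,i}D_m(\sigma^{j,i})^{1/L^2}$, which is
\eqref{eq:chess}.

By \eqref{eq:matsu}, Proposition \ref{prp:cost} therefore holds with
$\delta_\beta$ replaced by
\[
\delta_{\beta,L}=\frac{1}{\beta L^2}\log\frac{Z^+(\sigma_*)}{Z^+(\sigma_\square)}\;.
\]
This is at least the quantity $\Delta^+_{\beta,L}$ of \cite{GP}. As
$\beta,L\to\infty$ it converges to $\kappa_\square t$, where $\kappa_\square t$
is the difference of the ground state energies per site of $\sigma_\square$ and
$\sigma_*$, written as an integral in \cite{GP}. Proposition \ref{prp:cost},
applied to $\sigma_\square$, proves that $\kappa_\square>0$. Section
\ref{sec:proof} then applies with any $0<\kappa<\kappa_\square$ and
$t_0=\max\{\kappa^{-1},(\kappa_\square-\kappa)^{-1}\}$.

\begin{remark}
The comparison is with the integral in \cite{GP}, not with the value $0.181$
reported for it in the arXiv version, which is too large. Indeed, as
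$L\to\infty$ the fermionic ground state energy per site tends to $-8t/\pi^2$ at
flux $0$. At flux $\pi$ it tends to minus the mean of $t\sqrt{1+y}$, with
$y=\frac12(\cos k_1+\cos k_2)$, and this mean is at most $31t/32$. So no cost
per plaquette valid for all configurations can exceed
$(31/32-8/\pi^2)t<0.16\,t$ in this limit.
\end{remark}

\end{document}
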